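\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{A short proof of the zero bias asymptotic expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Jiao's recursive expansion for expectations of functions
of a sum of independent random variables, and we bound its remainder. No H\"older
regularity theorem for the solution of Stein's equation is needed.
\end{abstract}

\section{Introduction}

Let $X$ be a centered random variable with variance $\sigma^2\in(0,\infty)$.
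Following Goldstein and Reinert \cite{GR}, a random variable $X^*$ has the
\emph{zero biased distribution} of $X$ if it has density
$t\mapsto\sigma^{-2}\E[X\ind_{\{X>t\}}]$. Fubini's theorem gives
\begin{equation}\label{zb}
\E[XF(X)]=\sigma^2\E[F'(X^*)],\qquad
\E|X^*|^s=\frac{\E|X|^{s+2}}{(s+1)\sigma^2}\quad(s\ge0)
\end{equation}
for every locally absolutely continuous $F$ with $\E|F'(X^*)|<\infty$. This
identity is used together with Stein's equation \cite{St}
\begin{equation}\label{stein}
xf(x)-\sigma^2f'(x)=h(x)-\Phi_\sigma(h),
\end{equation}
where $\Phi_\sigma(h)$ is the integral of $h$ against the $N(0,\sigma^2)$ density
$\phi_\sigma$. We always take the solution
\[
f_h(x)=\frac1{\sigma^2\phi_\sigma(x)}\int_x^\infty
\big(h(t)-\Phi_\sigma(h)\big)\phi_\sigma(t)\,dt .
\]

Let $X_1,\dots,X_n$ be independent and centered, with variances $\sigma_i^2>0$,
and let $W$ be their sum. Barbour \cite{Ba} obtained expansions of $\E[h(W)]$ to
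every order, for smooth $h$, by iterating Stein's equation. El Karoui and Jiao
\cite{EJ} found the first correction for the call function $(x-z)_+$ by zero
biasing. Jiao \cite{Ji} then gave a recursive expansion of every order, in which
the highest derivative of $h$ may jump. That theorem is the subject of this note.
All statement numbers quoted from \cite{Ji} refer to the 2009 preprint.

The proofs in \cite{Ba} and \cite{Ji} rest on a regularity theorem, which says
that $h\mapsto f_h'$ preserves a weighted H\"older space. In \cite{Ji} this is
Proposition 3.4, proved in a long appendix. Later expansions by Stein's method,
such as \cite{Fa,LA}, quote it from \cite[Lemma 6]{Ba}. Sharp bounds on the
derivatives of $f_h$ in the supremum norm are also known \cite{Da,RS}. We show that
an elementary growth estimate can take the place of these results.

We recall the notation of \cite{Ji}. Put $\sigma_W^2=\sum_i\sigma_i^2$ and
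$W^{(i)}=W-X_i$. Let $X_i^*$ have the zero biased distribution of $X_i$ and be
independent of $W^{(i)}$. From now on $f_h$ is taken with $\sigma=\sigma_W$. The
letter $\J=(j_1,\dots,j_d)$ denotes a finite, possibly empty, sequence of positive
integers, with length $d=d(\J)$ and sum $|\J|$. Set $m_Y^{(k)}=\E[Y^k]/k!$ and
$m_Y^{(\J)}=\prod_l m_Y^{(j_l)}$. The Taylor and reverse Taylor remainders are
\begin{align*}
\delta_N(g,V,Y)&=\E[g(V+Y)]-\sum_{k=0}^Nm_Y^{(k)}\E[g^{(k)}(V)],\\
\varepsilon_N(g,V,Y)&=-\sum_{|\J|\le N}(-1)^{d}\,m_Y^{(\J)}\,
\delta_{N-|\J|}(g^{(|\J|)},V,Y).
\end{align*}
For nonempty $\J$, write
\[
b_i(\J)=(-1)^{d-1}m_{X_i}^{(j_1)}\cdots m_{X_i}^{(j_{d-1})}
\big(m_{X_i^*}^{(j_d)}-m_{X_i}^{(j_d)}\big).
\]

We say that $h$ has $N$ derivatives if $h,\dots,h^{(N-1)}$ are locally absolutely
continuous. Then $h^{(N)}$ is a fixed Borel version of the last derivative, and
$f_h^{(N+1)}$ is the version obtained by differentiating \eqref{stein} $N$ times.
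For $\alpha\in(0,1]$ and $p\ge0$, the space $\mathcal H^N_{\alpha,p}$ consists of
the functions with $N$ derivatives for which $h^{(N)}=u_c+u_d$, where $u_d$ is a
step function with finitely many jumps, and $u_c$ is locally of finite variation
and satisfies
\begin{equation}\label{holder}
\sup_{x\ne y}\frac{|u_c(x)-u_c(y)|}{|x-y|^\alpha(1+|x|^p+|y|^p)}<\infty .
\end{equation}

\begin{Thm}[{\cite[Theorems 1.2 and 3.5]{Ji}}]\label{main}
Let $N\ge0$ and $h\in\mathcal H^N_{\alpha,p}$, and suppose that the $X_i$ have
moments of order $N+\max(\alpha+p,2)$. Set $C_0(h)=\Phi_{\sigma_W}(h)$,
$e_0(h)=\E[h(W)]-C_0(h)$ and, for $N\ge1$,
\begin{align}
C_N(h)&=C_0(h)+\sum_{i=1}^n\sigma_i^2\sum_{1\le|\J|\le N}
b_i(\J)\,C_{N-|\J|}(f_h^{(|\J|+1)}),\label{CN}\\
e_N(h)&=\sum_{i=1}^n\sigma_i^2\bigg[\sum_{1\le|\J|\le N}
b_i(\J)\,e_{N-|\J|}(f_h^{(|\J|+1)})\label{eN}\\
&\qquad+\sum_{k=0}^Nm_{X_i^*}^{(k)}\varepsilon_{N-k}(f_h^{(k+1)},W^{(i)},X_i)
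+\delta_N(f_h',W^{(i)},X_i^*)\bigg].\notag
\end{align}
Then all these terms are well defined, and $\E[h(W)]=C_N(h)+e_N(h)$.
\end{Thm}

We also prove that the remainder is small. Let
$L_s=\sum_i\E|X_i/\sigma_W|^{s+2}$.

\begin{Thm}\label{error}
If $h\in\mathcal H^N_{\alpha,p}$ and $L_{N+\alpha+p}\le B<\infty$, then
\[
|e_N(h)|\le c\,(L_{N+\alpha}+L_{N+\alpha+p}),
\]
where $c$ depends only on $h,N,\alpha,p,\sigma_W$ and $B$. In particular, if each
$X_i$ is distributed as $Z/\sqrt n$, for a fixed $Z$ with
$\E|Z|^{N+2+\alpha+p}<\infty$, then $e_N(h)=O(n^{-(N+\alpha)/2})$.
\end{Thm}

When $h^{(N)}$ has no jumps, Lyapunov bounds of this kind are due to Barbour
\cite{Ba}. The i.i.d.\ rate is stated in \cite[Proposition 4.8]{Ji} as
$n^{-(N+\alpha+p)/2}$. This agrees with ours for $p=0$ and is false in general for
$p>0$; see Remark \ref{rate}.

The proof is short for three reasons. First, the sums over $\J$ are the
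coefficients of one quotient of power series, so the formal identity is a single
cancellation. Second, Theorem \ref{main} depends only on the growth of the
derivatives of $f_h$, which Leibniz's rule gives directly. Third, and most
importantly, Theorem \ref{error} does not need the H\"older space to be preserved
either. By Stein's equation, $\sigma_W^2f_h^{(N+1)}+h^{(N)}$ is locally Lipschitz,
a fact used on bounded intervals in \cite[Lemma B.4]{Ji}. On the whole line its
Lipschitz constant grows too fast for \eqref{holder}. But this constant is needed
only for increments of size at most one, and only after averaging against
$W^{(i)}$, which has moments to spare. Apart from Rosenthal's inequality in Section
\ref{sec:error}, we use only \eqref{zb}, \eqref{stein} and textbook analysis.

Section \ref{sec:formal} contains the algebra. Section \ref{sec:space} gives the
growth estimate and proves Theorem \ref{main} on a larger function space. Section
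\ref{sec:error} proves Theorem \ref{error}.

\section{Generating series and formal expansion}\label{sec:formal}

Replacing $X_i$ by $X_i/\sigma_W$ and $h$ by $h(\sigma_W\,\cdot)$ turns $f_h$ into
$\sigma_Wf_h(\sigma_W\,\cdot)$ and leaves $C_N$, $e_N$ and $L_s$ unchanged. So we
assume from now on that $\sigma_W=1$, and we write $\Phi=\Phi_1$. In this section
all expectations are assumed to exist; this is checked in the next one.

Let $M_Y(t)=\sum_{k=0}^Nm_Y^{(k)}t^k$. Computing modulo $t^{N+1}$, define
coefficients $a_{i,k}$, which do not depend on $N\ge k$, by
\[
\frac{M_{X_i^*}(t)}{M_{X_i}(t)}=\sum_{k=0}^Na_{i,k}t^k .
\]
Note that $a_{i,0}=1$. Put $A_k=\sum_i\sigma_i^2a_{i,k}$ and
\begin{equation}\label{r}
r_{i,N}(g)=\delta_N(g,W^{(i)},X_i^*)
-\sum_{k=0}^Na_{i,k}\,\delta_{N-k}(g^{(k)},W^{(i)},X_i).
\end{equation}

\begin{Pro}\label{formal}
With $g=f_h'$, we have for $N\ge0$
\begin{equation}\label{step}
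\E[h(W)]=\Phi(h)+\sum_{k=1}^NA_k\E[g^{(k)}(W)]+\sum_i\sigma_i^2r_{i,N}(g).
\end{equation}
For $N\ge1$, the recursions \eqref{CN} and \eqref{eN} read
\begin{equation}\label{rec}
\begin{aligned}
C_N(h)&=\Phi(h)+\sum_{k=1}^NA_kC_{N-k}(g^{(k)}),\\
e_N(h)&=\sum_{k=1}^NA_ke_{N-k}(g^{(k)})+\sum_i\sigma_i^2r_{i,N}(g).
\end{aligned}
\end{equation}
\end{Pro}

\begin{proof}
Insert the definition of $\delta$ in \eqref{r}. The coefficient of
$\E[g^{(l)}(W^{(i)})]$ is
$\sum_{k\le l}a_{i,k}m_{X_i}^{(l-k)}-m_{X_i^*}^{(l)}$, which is zero by the
definition of $a_{i,k}$. Hence
\[
r_{i,N}(g)=\E[g(W^{(i)}+X_i^*)]-\E[g(W)]-\sum_{k=1}^Na_{i,k}\E[g^{(k)}(W)].
\]
By \eqref{stein}, and \eqref{zb} applied conditionally on $W^{(i)}$,
\[
\E[h(W)]-\Phi(h)=\sum_i\E[X_if_h(W)]-\E[g(W)]
=\sum_i\sigma_i^2\big(\E[g(W^{(i)}+X_i^*)]-\E[g(W)]\big).
\]
These two identities give \eqref{step}. Next, the geometric series gives
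\[
\frac1{M_{X_i}(t)}=\sum_{d\ge0}(-1)^d\big(M_{X_i}(t)-1\big)^d
=\sum_{|\J|\le N}(-1)^dm_{X_i}^{(\J)}t^{|\J|}.
\]
Multiplying by $M_{X_i^*}-M_{X_i}$ shows that $a_{i,k}=\sum_{|\J|=k}b_i(\J)$ for
$k\ge1$. Multiplying instead by $M_{X_i^*}$ shows that
$a_{i,l}=\sum_{k+|\J|=l}(-1)^dm_{X_i^*}^{(k)}m_{X_i}^{(\J)}$, so the second line of
\eqref{eN} is $r_{i,N}(g)$. This proves \eqref{rec}.
\end{proof}

\begin{Rem}
As formal series, $(\E e^{tX_i})'=\sigma_i^2t\,\E e^{tX_i^*}$. Therefore
$A_k=\kappa_{k+2}(W)/(k+1)!$, where $\kappa_j$ is the $j$th cumulant. Thus
\eqref{step} is Barbour's cumulant formula \cite[Lemma 1]{Ba}, with the remainder
in Jiao's form. We do not use this identification.
\end{Rem}

\section{Admissible functions}\label{sec:space}

Write $\jb x=1+|x|$, so that $\jb{x+y}\le\jb x\jb y$, and put $q=\alpha+p$. In this
section $c$ denotes constants depending only on $N$ and $q$.

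\begin{Def}
Let $\mathcal G^N$ be the space of Borel functions $h$ with $N$ derivatives such
that
\[
\|h\|_N:=\max_{0\le k\le N}\ \sup_x\frac{|h^{(k)}(x)|}{\jb x^{N+q-k}}<\infty .
\]
\end{Def}

Clearly $\|h^{(k)}\|_{N-k}\le\|h\|_N$. If $h\in\mathcal H^N_{\alpha,p}$, then
$h^{(N)}=O(\jb x^q)$ by \eqref{holder}, and integration gives $h\in\mathcal G^N$.

The next lemma is all that we need to know about Stein's equation. Estimates of
this type, and the form \eqref{laplace} of the solution, go back to \cite{Ba}; see
also \cite[Appendix B]{Ji}.

\begin{Lem}\label{growth}
If $h\in\mathcal G^N$, then $f=f_h$ has $N+1$ derivatives,
\begin{equation}\label{gr}
|f^{(k)}(x)|\le c\,\|h\|_N\jb x^{N+q-k-1}\qquad(0\le k\le N),
\end{equation}
and $\|f'\|_N\le c\,\|h\|_N$.
\end{Lem}

\begin{proof}
Subtracting $\Phi(h)$, which is at most $c\|h\|_N$ in absolute value, we may assume
that $\Phi(h)=0$. Differentiating \eqref{stein} repeatedly shows that
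$f,\dots,f^{(N)}$ are locally absolutely continuous and that
\begin{equation}\label{top}
f^{(N+1)}=xf^{(N)}+Nf^{(N-1)}-h^{(N)},
\end{equation}
the middle term being absent if $N=0$. So the last assertion follows from
\eqref{gr}.

Since $\Phi(h)=0$, the solution associated with $h(-x)$ is $-f(-x)$. It is
therefore enough to prove \eqref{gr} for $x\ge0$. The substitution $t=x+u$ gives
\begin{equation}\label{laplace}
f(x)=\int_0^\infty h(x+u)\,e^{-xu-u^2/2}\,du .
\end{equation}
The Gaussian factor allows differentiation under the integral sign, so
\[
f^{(k)}(x)=\sum_{j=0}^k\binom kj\int_0^\infty
h^{(k-j)}(x+u)(-u)^je^{-xu-u^2/2}\,du .
\]
(For $k=N$, Fubini's theorem gives this almost everywhere, which suffices because
$f^{(N)}$ is continuous.) Now
$|h^{(k-j)}(x+u)|\le\|h\|_N\jb x^{N+q-k+j}\jb u^{N+q}$ and
$\jb u^{N+q}e^{-u^2/2}\le ce^{-u}$. Hence the $j$th integral is bounded by
\[
c\,\|h\|_N\jb x^{N+q-k+j}\int_0^\infty u^je^{-\jb xu}\,du
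=c\,j!\,\|h\|_N\jb x^{N+q-k-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We prove the theorem for all $h\in\mathcal G^N$, by induction on $N$. For $N=0$ it
holds by definition, since $h=O(\jb x^q)$.

Let $N\ge1$ and $g=f_h'$. By Lemma \ref{growth}, the functions $h$, $\jb xf_h$ and
$g,\dots,g^{(N)}$ are $O(\jb x^{N+q})$. So they are integrable at $W$ and at
$W^{(i)}$, and $X_if_h(W)$ is integrable by H\"older's inequality. By \eqref{zb},
$X_i^*$ has moments of order $\max(N+q-2,N)$. Thus the $m_{X_i^*}^{(k)}$ exist for
$k\le N$. Also $g(W^{(i)}+X_i^*)$ is integrable, because \eqref{gr} with $k=1$ gives
$g=O(\jb x^{N+q-2})$. This accounts for every expectation in Proposition
\ref{formal}.

For $1\le k\le N$ we have $g^{(k)}\in\mathcal G^{N-k}$. By induction,
$C_{N-k}(g^{(k)})$ and $e_{N-k}(g^{(k)})$ are well defined and add up to
$\E[g^{(k)}(W)]$. The sum of the two lines of \eqref{rec} is therefore the right
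side of \eqref{step}.
\end{proof}

\section{Error estimates}\label{sec:error}

We now assume that $L_{N+q}\le B$, and we let $c$ depend on $N,\alpha,p$ and $B$.

\subsection{A concentration inequality}

The jumps of $h^{(N)}$ are handled by the following lemma. Its proof is the
argument of Chen and Shao \cite{CS1,CS2}, run with moments of order $2+\alpha$.

\begin{Lem}\label{conc}
For every $i$ and all $a\le b$, we have
$\PP(a\le W^{(i)}\le b)\le b-a+16L_\alpha$.
\end{Lem}

\begin{proof}
We may assume that $L_\alpha\le1/16$. Then $\sigma_i^2\le1/4$, since
$\sigma_i^{2+\alpha}\le L_\alpha$. Put $V=W^{(i)}$,
$\lambda=(4L_\alpha)^{1/\alpha}\le4L_\alpha$ and
$S=\sum_{j\ne i}|X_j|\min(|X_j|,\lambda)$. We have $\mathrm{Var}\,S\le\lambda^2$.
Since $|x|\min(|x|,\lambda)\ge x^2-\lambda^{-\alpha}|x|^{2+\alpha}$, we also have
$\E S\ge1-\frac14-\frac14=\frac12$.

Let $F(x)=\int_{(a+b)/2}^x\ind_{[a-\lambda,b+\lambda]}(t)\,dt$. This function is
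nondecreasing, and $|F|\le\frac{b-a}2+\lambda$. As $\E|V|\le1$, and $X_j$ is
centered and independent of $V-X_j$,
\begin{align*}
\frac{b-a}2+\lambda\ge\E[VF(V)]
&=\sum_{j\ne i}\E\big[X_j\big(F(V)-F(V-X_j)\big)\big]\\
&\ge\E\big[S\,\ind_{\{a\le V\le b\}}\big]\ge\tfrac12\PP(a\le V\le b)-\lambda .
\qedhere
\end{align*}
\end{proof}

\subsection{Estimate of the remainder}

By H\"older's inequality, $\E[\xi^s]\,\E[\xi^t]\le\E[\xi^{s+t}]$ for every random
variable $\xi\ge0$ and all $s,t\ge0$. The numbers
$\ell_{i,s}=\E|X_i|^{s+2}/\sigma_i^2$ are the moments of $|X_i|$ under the
probability $\sigma_i^{-2}X_i^2\,d\PP$, and the $L_s=\sum_i\sigma_i^2\ell_{i,s}$ are
the moments of a mixture of these laws. Together with \eqref{zb}, this gives
\begin{equation}\label{mom}
\ell_{i,s}\ell_{i,t}\le\ell_{i,s+t},\qquad L_sL_t\le L_{s+t},\qquad
\max\big(\E|X_i|^s,\E|X_i^*|^s\big)\le\ell_{i,s}.
\end{equation}
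Each $a_{i,k}$ is a fixed linear combination of products of moments of $X_i$ and
$X_i^*$ of total order $k$. Hence
\begin{equation}\label{coef}
|a_{i,k}|\le c\,\ell_{i,k},\qquad |A_k|\le c\,L_k .
\end{equation}
Rosenthal's inequality \cite{Ro} states that, for independent centered $Y_j$ and
$s\ge2$,
\[
\E\Big|\sum_jY_j\Big|^s\le
c_s\Big(\big(\textstyle\sum_j\E Y_j^2\big)^{s/2}+\sum_j\E|Y_j|^s\Big).
\]
Taking $s=q+2$ and using $L_q\le1+B$, we get
\begin{equation}\label{ros}
\E\jb{W^{(i)}}^{q+1}\le c .
\end{equation}

In place of a H\"older norm we use an averaged modulus of continuity. For
$u\in\mathcal G^0$, set
\[
[u]=\sup_{i,y}\frac{\big|\E[u(W^{(i)}+y)-u(W^{(i)})]\big|}{\omega(y)},
\qquad\omega(y)=L_\alpha+|y|^\alpha+|y|^q .
\]
This is a seminorm, possibly infinite, which vanishes on constants.

\begin{Lem}\label{mod}
\begin{enumerate}
\item[1)] If $h\in\mathcal H^N_{\alpha,p}$, then $[h^{(N)}]$ is bounded by a
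constant depending only on $h,N,\alpha,p$ and $B$.
\item[2)] If $0\le m\le N$ and $h\in\mathcal G^m$, then
$[f_h^{(m+1)}]\le[h^{(m)}]+c\,\|h\|_m$.
\end{enumerate}
\end{Lem}

\begin{proof}
1) By \eqref{holder}, $|u_c(x+y)-u_c(x)|$ is at most a constant times
$\jb x^p(|y|^\alpha+|y|^q)$, so \eqref{ros} bounds $[u_c]$. The bounded function
$u_d$ takes the same value at $x$ and $x+y$ unless $|x-z|\le|y|$ for one of its
finitely many jump points $z$. By Lemma \ref{conc},
\[
\PP(|W^{(i)}-z|\le|y|)\le\min(1,2|y|+16L_\alpha)\le16\,\omega(y),
\]
and this bounds $[u_d]$.

2) Let $f=f_h$ and $v=xf^{(m)}+mf^{(m-1)}$. By \eqref{top},
$f^{(m+1)}=v-h^{(m)}$ up to a constant. The function $v$ is locally absolutely
continuous, with $v'=xf^{(m+1)}+(m+1)f^{(m)}$. By Lemma \ref{growth},
\[
|v'(x)|\le c\,\|h\|_m\jb x^{q+1},\qquad |v(x)|\le c\,\|h\|_m\jb x^q .
\]
Use the first bound when $|y|\le1$ and the second when $|y|>1$. In both cases,
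\[
|v(x+y)-v(x)|\le c\,\|h\|_m\jb x^{q+1}(|y|^\alpha+|y|^q).
\]
Hence $[v]\le c\,\|h\|_m$ by \eqref{ros}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{error}]
Put $R_m=L_{m+\alpha}+L_{m+q}$. By Lemma \ref{mod} 1), it suffices to show, by
induction on $m=0,\dots,N$, that every $h\in\mathcal G^m$ satisfies
\begin{equation}\label{claim}
|e_m(h)|\le cKR_m,\qquad\text{where }K=\|h\|_m+[h^{(m)}].
\end{equation}
Let $g=f_h'$. Lemmas \ref{growth} and \ref{mod} 2) give
\begin{equation}\label{K}
\|g^{(k)}\|_{m-k}+[g^{(m)}]\le cK\qquad(0\le k\le m).
\end{equation}
Let $Y$ be $X_i$ or $X_i^*$; both have moments of order $N+q$. For $1\le j\le m$,
Taylor's formula expresses $\delta_j(g^{(m-j)},W^{(i)},Y)$ as
\[
\int_0^1\frac{(1-t)^{j-1}}{(j-1)!}\,
\E\Big[Y^j\big(g^{(m)}(W^{(i)}+tY)-g^{(m)}(W^{(i)})\big)\Big]\,dt .
\]
Conditioning on $Y$ and using \eqref{mom} and \eqref{K}, we obtain
\[
|\delta_j(g^{(m-j)},W^{(i)},Y)|\le[g^{(m)}]\,\E\big[|Y|^j\omega(Y)\big]
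\le cK(L_\alpha\ell_{i,j}+\ell_{i,j+\alpha}+\ell_{i,j+q}).
\]
For $j=0$ the same bound follows directly from the definition of $[\,\cdot\,]$.
Insert these bounds in \eqref{r}. By \eqref{mom} and \eqref{coef},
\[
\sum_i\sigma_i^2|r_{i,m}(g)|
\le cK\sum_i\sigma_i^2(L_\alpha\ell_{i,m}+\ell_{i,m+\alpha}+\ell_{i,m+q})
\le cKR_m .
\]

If $m=0$, then $g=O(\jb x^q)$ is integrable at $W^{(i)}+X_i^*$. So \eqref{step}
applies and gives $e_0(h)=\sum_i\sigma_i^2r_{i,0}(g)$, whence \eqref{claim}. If
$m\ge1$, the remaining terms of $e_m(h)$ in \eqref{rec} satisfy
\[
|A_ke_{m-k}(g^{(k)})|\le cKL_kR_{m-k}\le cKR_m\qquad(1\le k\le m),
\]
by \eqref{coef}, \eqref{K}, the induction hypothesis and \eqref{mom}. This proves
\eqref{claim}.

In the i.i.d.\ case, $L_s=n^{-s/2}\E|Z/\sigma_W|^{s+2}$, and we may take
$B=\E|Z/\sigma_W|^{N+q+2}$.
\end{proof}

\begin{Rem}\label{rate}
The exponent $N+\alpha$ cannot be replaced by $N+\alpha+p$. The function
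$h=\ind_{(-\infty,0]}$ belongs to $\mathcal H^0_{1,p}$ for every $p\ge0$. If
$Z=\pm1$ with equal probabilities and $n$ is even, then
$e_0(h)=\frac12\PP(W=0)\sim(2\pi n)^{-1/2}$. This is not $O(n^{-(1+p)/2})$ when
$p>0$.
\end{Rem}

We end with the two examples of \cite{Ji}, in both of which $p=0$. For
$h=\ind_{(-\infty,z]}$ and $N=0$, the constant $K$ in \eqref{claim} is bounded
uniformly in $z$, and we obtain the Berry--Esseen bound of order $L_\alpha$. For
$h(x)=(x-z)_+$ and $N=\alpha=1$, we obtain
\[
\E[h(W)]=\Phi(h)+\tfrac12\,\E[W^3]\,\Phi(f_h'')+O(L_2),
\]
which is the corrected normal approximation of \cite{EJ}.

\end{document}
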